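\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\providecommand{\Nn}{\mathbb{N}}
\providecommand{\Zz}{\mathbb{Z}}

\begin{document}
\title[Rank-One Subshifts via Difference Sets]{Equicontinuous Factors and Mixing Properties of Rank-One Subshifts via Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, starting from the definitions, of the theorems of Gao and Ziegler on the maximal equicontinuous factor and the topological weak mixing of rank-one subshifts. We attach to each rank-one subshift a subgroup $G$ of $\Zz$, defined as an intersection of iterated difference sets. We show that $G$ acts trivially on every equicontinuous factor, and that the subshift is weakly mixing exactly when $G=\Zz$. For bounded spacer parameter we compute $G$ by a pigeonhole argument, and both theorems follow.
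\end{abstract}
\maketitle \thispagestyle{empty}

\section{Introduction}

Rank-one transformations, such as Chacon's map \cite{Chacon}, have long supplied ergodic theory with examples; see Ferenczi's survey \cite{Ferenczi}. They can be described by a recursion on binary words, and this recursion also defines a subshift. Gao and Hill \cite{GaoHill} classified these rank-one subshifts up to topological isomorphism. Gao and Ziegler \cite{GaoZiegler} then found their maximal equicontinuous factors and, for bounded spacer parameter, decided which of them are weakly mixing.

In this paper we give a simpler proof of the results of Gao and Ziegler. As in \cite{GaoZiegler}, rank-one subshifts are assumed to be infinite, and all mixing properties are topological. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.5]{GaoZiegler}}]\label{mef}
Suppose $(X,T)$ is a rank-one subshift with cutting parameter $(q_n)$, spacer parameter $(a_{n,i})$ and generating sequence $(v_n)$.
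\begin{enumerate}
\item[\rm (1)] If the spacer parameter is unbounded, then every equicontinuous factor of $(X,T)$ is trivial.
\item[\rm (2)] If the spacer parameter is bounded, then there is a largest positive integer $p=p_{\max}$ such that
\begin{equation}\label{div}\tag{$*$}
\text{for some $n$,}\quad p\mid(\abs{v_n}+a_{m,i})\ \text{ for all $m\geq n$ and $1\leq i<q_m$.}
\end{equation}
The rotation on $\Zz/p_{\max}\Zz$ is both the maximal equicontinuous factor and the largest finite factor of $(X,T)$.
\end{enumerate}
\end{theorem}

The same divisibility condition governs weak mixing.

\begin{theorem}[{\cite[Theorem 1.1]{GaoZiegler}}]\label{wm}
A rank-one subshift with bounded spacer parameter is weakly mixing iff no integer $p>1$ satisfies \eqref{div}.
\end{theorem}

We know of two earlier proofs. The original one relies on the unique decomposition of points into copies of $v_n$, established in \cite{GaoHill}. It constructs pairs of words with a prescribed difference of lengths by an inductive surgery, controls the differences with an ``up-down gcd'' and the Euclidean algorithm, and reaches equicontinuous factors through a property called partition proximality. Later Arbul\'u and Durand \cite{ArbuluDurand} treated the bounded case by computing the continuous eigenvalues. They use an $\mathcal{S}$-adic representation, recognizability theorems from \cite{BSTY}, Kakutani--Rokhlin partitions, and the eigenvalue theory of minimal Cantor systems \cite{DFM}. To pass from eigenvalues to weak mixing as defined by open sets, one also needs a general theorem such as that of Keynes and Robertson \cite{KeynesRobertson}.

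Our proof needs none of these tools. Let $P_n$ be the set of positions at which the construction places $v_n$ in the infinite rank-one word, and put
$$ G_n=(P_n-P_n)-(P_n-P_n),\qquad G=\bigcap_{n}G_n. $$
The key observation is that $G$ is a group and that every $G_n$ is a union of its cosets. If the spacer parameter is bounded, then $G\neq\{0\}$. There are then only finitely many cosets, so the decreasing sequence $(G_n)$ stabilizes, and this gives $G=p_{\max}\Zz$. Both theorems are read off from this equality. The other results announced in the introduction of \cite{GaoZiegler} take only a few more lines, so we prove them too.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{GaoZiegler}}]\label{others}
Suppose $(X,T)$ is a rank-one subshift and $A\subseteq\Nn$ is the set of values of its spacer parameter.
\begin{enumerate}
\item[\rm (1)] If $A$ has upper density greater than $\frac12$, then $(X,T)$ is weakly mixing.
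\item[\rm (2)] If $A$ is finite, then $(X,T)$ is not mixing.
\item[\rm (3)] If $A$ is co-finite, then $(X,T)$ is mixing.
\end{enumerate}
\end{theorem}

Several of our ingredients have precedents. The positive elements of $P_n-P_n$ are the lengths of the $n$-blocks of \cite{GaoZiegler}. The idea of accumulating differences of lengths over successive levels comes from \cite[\S3.4]{GaoZiegler}, and Lemma~\ref{group} recasts it as a closure property. The additive structure of $P_n$ is familiar from $(C,F)$-constructions \cite{Danilenko} and from descendant sets, which are used in \cite{Clancy} to study Cartesian squares. Lemma~\ref{marker} is a weak form of the recognizability results of \cite{GaoHill}, and the function $L$ in its proof is taken from there. The link between iterated difference sets and equicontinuity is classical \cite{Veech}. What we contribute is the use of the group $G$ and the stabilization argument. No result from these papers is assumed in the proofs.

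We set up notation in \S\ref{prelim} and study the sets $P_n$ and the group $G$ in \S\ref{combinatorics}. Theorem~\ref{mef} is proved in \S\ref{MEF}. Weak mixing is treated in \S\ref{weakmixing} and mixing in \S\ref{mixing}.

\section{Definitions and Preliminaries\label{prelim}}

\subsection{Topological dynamics}
A {\em system} $(X,T)$ consists of a compact metric space and a homeomorphism of it. A {\em factor map} $\psi:(X,T)\to(Y,S)$ is a continuous surjection with $\psi\circ T=S\circ\psi$. We regard $\Zz/p\Zz$ as a system under $j\mapsto j+1$.

A system $(Y,S)$ with metric $d$ is {\em equicontinuous} if for each $\epsilon>0$ there is $\delta>0$ such that $d(y,y')<\delta$ implies $d(S^ly,S^ly')<\epsilon$ for all $l\in\Zz$. Finite systems are equicontinuous. An equicontinuous factor of $(X,T)$, with factor map $\varphi$, is {\em maximal} if every factor map from $(X,T)$ onto an equicontinuous system has the form $\theta\circ\varphi$ for a factor map $\theta$.

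For $U,U'\subseteq X$ write
$$ N(U,U')=\{l\in\Zz: T^l(U)\cap U'\neq\emptyset\}. $$
The system is {\em weakly mixing} if $N(U,U')\cap N(W,W')\neq\emptyset$ for all non-empty open $U,U',W,W'$. It is {\em mixing} if $N(U,U')$ contains all sufficiently large integers for all non-empty open $U,U'$.

\subsection{Rank-one subshifts}
Fix integers $q_n\geq2$ (the {\em cutting parameter}) and $a_{n,i}\geq0$ (the {\em spacer parameter}), where $n\in\Nn=\{0,1,\dots\}$ and $1\leq i<q_n$. The {\em generating sequence} is given by
$$ v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots v_n1^{a_{n,q_n-1}}v_n. $$
Each $v_n$ begins and ends with $0$. Let $V\in\{0,1\}^\Nn$ be the word having every $v_n$ as a prefix. The {\em rank-one subshift} is the set $X$ of those $x\in\{0,1\}^\Zz$ all of whose finite subwords occur in $V$, with the shift $(Tx)(k)=x(k+1)$.

From now on $(X,T)$ denotes an infinite rank-one subshift. The finite ones have to be excluded: if $q_n=2$ and $a_{n,1}=0$ for all $n$, then $X$ is a single point although $p=2$ satisfies \eqref{div}.

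Put $h_n=\abs{v_n}$ and $A_n=\{a_{m,i}: m\geq n,\ 1\leq i<q_m\}$. Applying the recursion at all levels $m\geq n$ gives
\begin{equation}\label{decomp}
V=v_n1^{k_0}v_n1^{k_1}v_n1^{k_2}\cdots,\qquad\text{where }\{k_j:j\in\Nn\}=A_n.
\end{equation}
Following \cite{GaoHill}, we call the displayed copies of $v_n$ {\em expected}. Let $P_n\subseteq\Nn$ be the set of their starting positions. Thus $0\in P_n$ and $P_{n+1}\subseteq P_n$.

\subsection{Elementary facts}
For sets of integers, $P\pm P'$ denotes $\{s\pm s': s\in P,\ s'\in P'\}$.

\begin{lemma}\label{basic}
Let $n\in\Nn$.
\begin{enumerate}
\item[\rm (1)] The differences between consecutive elements of $P_n$ are exactly the numbers $h_n+a$ with $a\in A_n$.
\item[\rm (2)] $P_n=\bigl(P_n\cap[0,h_m)\bigr)+P_m$ for all $m\geq n$.
\item[\rm (3)] $A_n$ has at least two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) restates \eqref{decomp}. For (2), note that \eqref{decomp} arises from the decomposition at level $m$ by expanding all expected copies of $v_m$ in the same way, and that the first of these copies starts at $0$. If (3) failed, then $V$ would be periodic and $X$ finite.
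\end{proof}

By part (1), an integer $p\geq 1$ satisfies \eqref{div} iff $P_n\subseteq p\Zz$ for some $n$.

We next fix a point $z\in X$ whose restriction to $\Nn$ is $V$. To obtain one, extend $V$ arbitrarily to $x\in\{0,1\}^\Zz$, choose positive $s_n\in P_n$, and take a limit point $z$ of $(T^{s_n}x)$. It lies in $X$ because $s_n\geq h_n\to\infty$, and it extends $V$ because $T^{s_n}x$ has $v_n$ at position $0$.

\begin{lemma}\label{visits}
For each non-empty open $U\subseteq X$ there is $k\in\Nn$ such that, for all large $n$, we have $T^{s+k}z\in U$ for every $s\in P_n$. In particular, the orbit of $z$ is dense.
\end{lemma}
\begin{proof}
The set $U$ contains a non-empty cylinder, specified by a word $\alpha$ on the coordinates $[-r,r]$. This word occurs in $V$, say centered at $k$. If $h_n>k+r$, then this occurrence lies in the prefix $v_n$. Hence $\alpha$ also occurs centered at $s+k$ for each $s\in P_n$.
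\end{proof}

\section{The Combinatorics of Expected Positions\label{combinatorics}}

\subsection{A group of differences}

\begin{definition}
Let $D_n=P_n-P_n$, $G_n=D_n-D_n$, and $G=\bigcap_nG_n$.
\end{definition}

The sets $G_n$ are symmetric, contain $0$, and decrease with $n$. We have $P_n\subseteq D_n\subseteq G_n$, and Lemma~\ref{basic}(1) gives
\begin{equation}\label{spacers}
h_n+A_n\subseteq D_n,\qquad\text{hence}\qquad A_n-A_n\subseteq G_n.
\end{equation}

\begin{lemma}\label{group}
$G$ is a subgroup of $\Zz$, and each $G_n$ is a union of cosets of $G$.
\end{lemma}
\begin{proof}
Let $g=(s-t)-(s'-t')\in G_n$ with $s,t,s',t'\in P_n$. Choose $m\geq n$ with $h_m$ larger than these four numbers. By Lemma~\ref{basic}(2), each of them stays in $P_n$ when an element of $P_m$ is added to it. Hence $g+G_m\subseteq G_n$. This proves $G_n+G\subseteq G_n$, and intersecting over $n$ gives $G+G\subseteq G$. Also $0\in G=-G$.
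\end{proof}

\begin{proposition}\label{compute}
If the spacer parameter is bounded, then $p_{\max}$ exists and $G=p_{\max}\Zz$.
\end{proposition}
\begin{proof}
The sets $A_n$ are finite and decreasing, and each has at least two elements. So there are $a\neq b$ lying in all of them, and $a-b\in G$ by \eqref{spacers}. Thus $G=p\Zz$ for some $p\geq1$.

By Lemma~\ref{group}, the $G_n$ form a decreasing sequence of unions of residue classes modulo $p$. Such a sequence is eventually constant. Hence $P_n\subseteq G_n=G=p\Zz$ for large $n$, and $p$ satisfies \eqref{div}. If $r\geq1$ also satisfies \eqref{div}, say $P_n\subseteq r\Zz$, then $p\in G_n\subseteq r\Zz$. So $r\mid p$, and $p=p_{\max}$.
\end{proof}

\subsection{Markers}
We never need to decide which occurrences of $v_n$ in a point of $X$ are expected. It is enough to have one context in which $v_n$ is always expected.

\begin{lemma}\label{marker}
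For each $n$ there is a non-empty open set $M_n\subseteq X$ with $N(M_n,M_n)\subseteq D_n$. If the spacer parameter is bounded, then every orbit meets $M_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(3), two consecutive exponents in \eqref{decomp} differ. So $V$ contains a word
$$ w=01^av_n1^b0\qquad\text{with } a\neq b. $$
We claim that the middle $v_n$ is expected in every occurrence of $w$ in $V$.

Number the zeros of $V$ by $0,1,2,\dots$, and let $L(j)$ be the number of $1$s between zeros $j-1$ and $j$. Let $Q$ be the number of zeros in $v_n$. The expected copies of $v_n$ start at the zeros numbered by multiples of $Q$. If $Q\nmid j$, then $L(j)=L(j+Q)$, since the two runs occupy the same place in consecutive expected copies. Now if the middle $v_n$ of $w$ starts at zero number $j$, then $L(j)=a\neq b=L(j+Q)$. So $Q\mid j$, as claimed.

Let $M_n$ be the set of $x\in X$ that contain $w$ with the middle $v_n$ starting at position $0$. It is open and contains a shift of $z$. If $x,T^lx\in M_n$, then a subword of $x$ covering both copies of $w$ occurs in $V$, so $l\in D_n$ by the claim.

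Finally, $w$ occurs in some $v_m$. If the spacer parameter is bounded by $B$, then every subword of $V$ of length $2h_m+B$ contains $v_m$. Hence every $x\in X$ contains $w$.
\end{proof}

\section{Maximal Equicontinuous Factors\label{MEF}}

\begin{lemma}\label{trivialaction}
Let $\psi:(X,T)\to(Y,S)$ be a factor map onto an equicontinuous system, and let $y=\psi(z)$. Then $S^gy=y$ for all $g\in G$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, take $\delta$ from the definition of equicontinuity. Apply Lemma~\ref{visits} to the preimage of an open ball of radius $\delta/2$. We get $k$ and $n$ with $d(S^{s+k}y,S^{t+k}y)<\delta$ for all $s,t\in P_n$. By equicontinuity,
$$ d(S^{e+l}y,S^ly)<\epsilon\qquad\text{for all $e\in D_n$ and $l\in\Zz$.} $$
Write $g=e-e'$ with $e,e'\in D_n$. Then
$$ d(S^gy,y)\leq d(S^{e-e'}y,S^{-e'}y)+d(S^{-e'}y,y)<2\epsilon. $$
Since $\epsilon$ was arbitrary, $S^gy=y$.
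\end{proof}

\begin{proof}[Proof of Theorem~\ref{mef}]
Let $\psi:(X,T)\to(Y,S)$ be any factor map onto an equicontinuous system. By Lemma~\ref{visits}, the orbit of $y=\psi(z)$ is dense in $Y$.

(1) Here $1^\Zz\in X$, so $y_0=\psi(1^\Zz)$ is a fixed point. The orbit of $y$ comes arbitrarily close to $y_0$. By equicontinuity, for each $\epsilon>0$ the whole orbit stays within $\epsilon$ of $y_0$. Hence $Y=\{y_0\}$.

(2) By Proposition~\ref{compute}, $p=p_{\max}$ exists and belongs to $G$. Fix $n$ with $P_n\subseteq p\Zz$. For $x\in X$, use Lemma~\ref{marker} to choose $k$ with $T^kx\in M_n$, and set
$$ \varphi(x)=-k \bmod p. $$
Two choices of $k$ differ by an element of $D_n\subseteq p\Zz$, so $\varphi$ is well defined. It is locally constant because $M_n$ is open, and $\varphi(Tx)=\varphi(x)+1$. Thus $\varphi$ is a factor map onto $\Zz/p\Zz$.

By Lemma~\ref{trivialaction} we have $S^py=y$. So $\theta(\varphi(z)+j)=S^jy$ defines an equivariant map $\theta:\Zz/p\Zz\to Y$. The continuous maps $\theta\circ\varphi$ and $\psi$ agree on the orbit of $z$, and therefore on $X$. In particular $\theta$ is onto. Hence $\Zz/p\Zz$ is the maximal equicontinuous factor. Every finite factor is equicontinuous, and so is a factor of $\Zz/p\Zz$.
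\end{proof}

\section{Weakly Mixing Rank-One Subshifts\label{weakmixing}}

Let $U,U'\subseteq X$ be non-empty open sets, and let $k,k'$ be given for them by Lemma~\ref{visits}. For large $n$ and $s,t\in P_n$ we have $T^{t+k}z\in U$ and $T^{s+k'}z\in U'$. Therefore
\begin{equation}\label{returns}
(k'-k)+D_n\subseteq N(U,U')\qquad\text{for all large $n$.}
\end{equation}

The next criterion holds whether or not the spacer parameter is bounded. The equivalence of (i) and (iii) is a form of \cite[Proposition 5.1]{GaoZiegler}, and (ii) is akin to the test for weak mixing by consecutive return times in \cite{HuangYe}.

\begin{proposition}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $(X,T)$ is weakly mixing;
\item[\rm (ii)] $1\in G$;
\item[\rm (iii)] $G=\Zz$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii): For each $n$ there is $l\in N(M_n,M_n)\cap N(M_n,T(M_n))$. By Lemma~\ref{marker}, both $l$ and $l-1$ lie in $D_n$. So $1\in G_n$.

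(ii)$\Rightarrow$(iii): This is immediate from Lemma~\ref{group}.

(iii)$\Rightarrow$(i): Let $U,U',W,W'$ be non-empty open sets. By \eqref{returns}, for large $n$ each of $N(U,U')$ and $N(W,W')$ contains a translate of $D_n$. Any two translates of $D_n$ meet, because $D_n-D_n=\Zz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wm}]
By Propositions~\ref{compute} and \ref{criterion}, $(X,T)$ is weakly mixing iff $p_{\max}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{others}(1)]
Each $A_n$ omits only finitely many elements of $A$. So it has upper density greater than $\frac12$ and contains two consecutive integers. By \eqref{spacers} we get $1\in G$, and Proposition~\ref{criterion} applies.
\end{proof}

The following example shows how the stabilization in Proposition~\ref{compute} can fail for unbounded spacer parameter.

\begin{example}
Let $v_{n+1}=v_n1^{h_n}v_n$. Then $h_n=3^n$ and $P_n\subseteq3^n\Zz$, so $G=\{0\}$ although no $G_n$ equals $\{0\}$. This subshift is not weakly mixing, yet its maximal equicontinuous factor is trivial.
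\end{example}

\section{Mixing Rank-One Subshifts\label{mixing}}

By Lemma~\ref{marker} and \eqref{returns}, $(X,T)$ is mixing iff every $D_n$ contains all sufficiently large integers (compare \cite[Proposition 6.1]{GaoZiegler}). This settles the two remaining statements.

\begin{proof}[Proof of Theorem~\ref{others}(2)]
Let $B=\max A$ and fix $n$ with $h_n>B+1$. Let $m\geq n$ and $s\in P_n$. By Lemma~\ref{basic}(2), $s=r+t$ with $r\in P_n\cap[0,h_m)$ and $t\in P_m$. The next element of $P_m$ after $t$ is $t+h_m+a$ for some $0\leq a\leq B$. So $s+h_m+a\in P_n$, again by Lemma~\ref{basic}(2). Distinct elements of $P_n$ are at least $h_n>B+1$ apart, so $s+h_m+B+1\notin P_n$. As $s$ was arbitrary, $D_n$ omits $h_m+B+1$ for every $m\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{others}(3)]
Each $A_n$ is co-finite in $\Nn$, and $D_n\supseteq h_n+A_n$ by \eqref{spacers}.
\end{proof}

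\end{document}
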